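\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\Rw}{R_{\mathrm{w}}}
\newcommand{\Rs}{R_{\mathrm{s}}}
\newcommand{\Ea}{E_{\mathrm{a}}}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\PFR}{P_{\mathrm{FR}}}
\newcommand{\PFA}{P_{\mathrm{FA}}}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{Optimal Exponent Trade--offs in\\ Key--Based Biometric Authentication}
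\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In key--based biometric authentication, an enrollment signal is turned into a secret key and a public helper message. A user is admitted if the key can be recovered from the helper message and a new measurement. Merhav found the false--reject (FR) exponent of the random binning ensemble of such systems. Here we optimize over all systems, subject to given rates, a given false--accept exponent and a given secrecy exponent. We improve the binning exponent and prove a converse for arbitrary encoders. If the decoder may try a bounded list of keys, the two bounds meet. This gives the optimal FR exponent in single--letter form for every finite--alphabet memoryless source and all values of the parameters, perfect secrecy included. For a decoder that makes one estimate, and a source of full support, they meet in a range below the key capacity. For the binary symmetric source we find this range explicitly, and we show that the rest of the single--estimate problem contains the open problem of the channel reliability function. Finally, we determine the optimal exponent when the acceptance rule is unrestricted.
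\end{abstract}

\section*{I. Introduction}

Our subject is the authentication system of Ignatenko and Willems \cite{IW10}, which builds on the theory of secret key agreement \cite{Maurer93}, \cite{AC93}. At enrollment, a biometric signal $\bX=(X_1,\ldots,X_n)$ is encoded into a secret key $S$ of rate $\Rs$ and a public helper message $W$ of rate $\Rw$. At authentication, the user supplies a noisy version $\bY$ of $\bX$, and the system tries to recover $S$ from $(\bY,W)$. Three quantities should be small: the false--reject (FR) probability of a genuine user, the false--accept (FA) probability of an imposter who knows $W$, and the leakage of $W$ about $S$.

Merhav \cite{M17} analyzed the ensemble in which $S$ and $W$ are random bin indices of $\bX$. His main result, \cite[Theorem 1]{M17}, is the exact FR exponent of this ensemble for a class of stochastic decoders. For the best decoder it is the Slepian--Wolf random coding exponent
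\begin{equation}\label{sw}
E_{\mathrm{SW}}(\Rw)=\min_{Q_{XY}}\bigl\{D(Q_{XY}\|P_{XY})+[\Rw-H_Q(X|Y)]_+\bigr\}.
\end{equation}
A later version of that paper adds a sphere--packing bound, as well as an FA converse for encoders that spread each type class over as many helper messages as possible. As explained in \cite{M18}, this leaves open the trade--off between the two errors, and a better achievable trade--off is obtained there by variable--rate binning. Achievable reliability and secrecy exponents, again by binning, appear in \cite{CDS}, \cite{CTD}.

These schemes in effect recover all of $\bX$, so their FR exponents vanish for $\Rw\le H(X|Y)$. Yet, by a theorem of Csisz\'ar and Narayan \cite{CN00}, keys can be generated at all rates below
\begin{equation}\label{cap}
C(\Rw)=\max\{I(U;Y):\ U-X-Y,\ I(U;X)-I(U;Y)\le \Rw\},
\end{equation}
which is positive for every $\Rw>0$ unless $X$ and $Y$ are independent. The best FA exponent is also known when the FR probability is only required to vanish \cite{WI12}, \cite{KC15}.

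Our aim is to find the best FR exponent of {\it any} system with given rates, FA exponent and secrecy exponent. We define single--letter quantities $E_1\le E_2\le\cdots\le E_\infty$ and prove the following.
\begin{enumerate}
\item The exponent $E_1$ is achievable with a single key estimate. Under the FA and secrecy guarantees of \cite{M17}, it is at least (\ref{sw}). It is positive whenever $\Rw>0$ and $\Rs<C(\Rw)$.
\item No system exceeds $E_\infty$, and decoders with bounded lists attain it. This holds for all sources and all parameters. A bounded list does not change the imposter's exponent.
\item For sources of full support, $E_1=E_\infty$ in a range below $C(\Rw)$, and there a single estimate is optimal.
\item A similar formula is exact, for all parameters, if the system may use any acceptance rule based on $(\bY,W,S)$.
\end{enumerate}
We do not determine the single--estimate optimum where $E_1<E_\infty$. We show that in general it is neither of these two numbers, and that in a special case it is the reliability function of the binary symmetric channel (BSC), which is unknown at low rates.

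Several of our tools have earlier sources. Exponents for quantization followed by binning were studied for other problems in \cite{KW12}, \cite{WK19}. Our quantizer is a type--based likelihood encoder \cite{SCP16}, and the decoding metric is Csisz\'ar's \cite{Cs80}. That lists close the gap to the sphere--packing bound in channel coding goes back to Elias \cite{Elias57}. In the converse, the auxiliary variable is a causal function of the source, as in the inherently typical subset lemma of \cite{AYZ97}. The closest antecedents of our Lemma \ref{image} are the sphere--packing bounds with an auxiliary variable of Kang and Liu \cite{KL18}, for source coding with a helper, and of Wu and Joudeh \cite{WJ25}, for the information bottleneck. Related second--order bounds appear in \cite{Cao26}.

Sections II and III fix the notation and the model. Section IV contains the direct theorem, the converse and the tightness result for a single estimate. Section V treats the binary symmetric source, and Section VI treats unrestricted acceptance rules. Two lemmas are proved in the Appendix.

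\section*{II. Notation Conventions}

Capital letters denote random variables, lower case letters their values, and boldface denotes vectors of length $n$. Alphabets are finite, logarithms are natural, and $[t]_+=\max\{t,0\}$. An infimum over the empty set is $\infty$. For a distribution $Q$ on $\calX$, we write $H(Q)$ for its entropy and abbreviate $D(Q)=D(Q\|P_X)$. The type class of $Q$ is $\calT(Q)$. Empirical quantities carry hats, as in $\hat H(\by)$, $\hat H(\bx|\bu)$ and $\hat I(\bu;\by)$.

We use the standard estimates of the method of types \cite[Chap.\ 2]{CK11}, whose $o(n)$ terms are uniform over types. We also use two forms of the Chernoff bound.
\begin{itemize}
\item[(C1)] A binomial variable with mean $z$ falls outside $[z/2,2z]$ with probability at most $2e^{-z/8}$.
\item[(C2)] If $Z$ is a sum of independent $[0,t]$--valued variables and $\mathbb{E}Z\le t$, then $\Pr\{Z>n^2t\}\le e^{2-n^2}$.
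\end{itemize}

\section*{III. Setup and Objectives}

The pair $(\bX,\bY)$ consists of $n$ independent copies of $(X,Y)\sim P_{XY}$, where $P_X(x)>0$ for all $x\in\calX$. An {\it encoder} maps $\bX$ to $(W,S)\in\calW_n\times\calS_n$. It may use private randomness, although Theorem \ref{direct} gives conditions under which none is needed. A {\it decoder of list size $L$} maps $(\by,w)$ to a set $\calL(\by,w)$ of at most $L$ keys, and the user is admitted if $S$ is among them. The model of \cite{M17} has $L=1$. The figures of merit are
\begin{equation}\label{merit}
\PFR=\Pr\{S\notin\calL(\bY,W)\},\qquad
\PFA=\sum_w\max_sP(w,s),\qquad
\Delta=\ln|\calS_n|-H(S|W).
\end{equation}
As in \cite{M17}, $\PFA$ is the probability of guessing $S$ from $W$. An imposter who faces a list decoder succeeds with probability at most $L\PFA$. The leakage $\Delta$ is the sum of $I(S;W)$ and the non--uniformity $\ln|\calS_n|-H(S)$. Only $\PFR$ depends on the decoder, so stochastic decoders bring no gain.

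Throughout, we fix $\Rw\ge0$, $\Rs>0$, an FA exponent $\Ea\in[0,\Rs]$ and a secrecy exponent $\Es\in[0,\infty]$. A larger $\Ea$ is impossible, since $\PFA\ge1/|\calS_n|$. For $\epsilon>0$ and a finite $E$, consider the requirements
\begin{equation}\label{req}
\begin{gathered}
|\calW_n|\le e^{n(\Rw+\epsilon)},\qquad e^{n(\Rs-\epsilon)}\le|\calS_n|\le e^{n\Rs},\\
\PFA\le e^{-n(\Ea-\epsilon)},\qquad \Delta\le e^{-n(\Es-\epsilon)},\qquad \PFR\le e^{-n(E-\epsilon)}.
\end{gathered}
\end{equation}
The value $\Es=0$ imposes no secrecy constraint, and $\Es=\infty$ means $\Delta=0$.

Let $E_L^*$ be the supremum of all $E$ such that, for every $\epsilon>0$ and all large $n$, some system of list size $L$ satisfies (\ref{req}). Define $E_\infty^*$ in the same way, except that the list size may depend on $E$ and $\epsilon$, though not on $n$. Our objective is to evaluate these quantities.

\section*{IV. False--Reject Error Analysis}

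\subsection*{A. Achievable Exponent}

Let $Q_{UX}$ be a distribution on $\calU\times\calX$. The letter $V$ always denotes a channel from $\calU\times\calX$ to $\calY$ with $V(y|u,x)=0$ whenever $P_{Y|X}(y|x)=0$. Put
\[
d(V)=\sum_{u,x}Q_{UX}(u,x)\,D\bigl(V(\cdot|u,x)\|P_{Y|X}(\cdot|x)\bigr),
\]
and let $I_V$ be $I(U;Y)$ under $Q_{UX}\times V$. Both are convex in $V$ and jointly continuous in $(Q_{UX},V)$. Let $\ell_L(t)=L[t]_+$ for finite $L$. Let $\ell_\infty(t)$ be $0$ for $t<0$ and $\infty$ for $t\ge0$. For $R\ge0$ and real $r$, define
\begin{align}
e_L(Q_{UX},r)&=\inf_V\{d(V)+\ell_L(I_V-r)\},\\
F_L(Q,R,r)&=\sup\{e_L(Q_{UX},r):\ Q_X=Q,\ I(U;X)\le R\},\label{F}
\end{align}
where the supremum is also over the finite alphabet $\calU$. Call $Q$ {\it active} if $D(Q)<\max\{\Ea,\Es\}$, and for such $Q$ let
\begin{equation}\label{rate}
r(Q)=\begin{cases}[\Rs-D(Q)]_+,& D(Q)<\Es,\\ \Ea-D(Q),& \Es\le D(Q)<\Ea.\end{cases}
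\end{equation}
Finally, set
\begin{equation}\label{EL}
E_L=\inf_{Q\ \mathrm{active}}\bigl\{D(Q)+F_L\bigl(Q,\Rw+r(Q),r(Q)\bigr)\bigr\}.
\end{equation}
The following properties are proved in the Appendix.

\begin{lemma}\label{props}
Let $L\in\{1,2,\ldots,\infty\}$.
(a) The supremum in (\ref{F}) is attained with $|\calU|\le|\calX|+|\calY|+1$, and $F_L$ is upper semicontinuous in $(Q,R,r)$.
(b) For $t\ge0$, $F_L(Q,R+t,r+t)\le F_L(Q,R,r)$.
\end{lemma}

\begin{theorem}\label{direct}
For every $L\in\{1,2,\ldots,\infty\}$, we have $E_L^*\ge E_L$. Deterministic encoders suffice if
\begin{equation}\label{det}
\Ea\le-\ln\max_xP_X(x)\quad\mbox{and}\quad
\Es\le\min_Q\bigl\{D(Q)+[D(Q)+H(Q)-\Rw-\Rs]_+\bigr\}.
\end{equation}
\end{theorem}

We first relate the theorem to the known results.

\medskip\noindent
1. {\it The exponent $E_1$ is at least as large as (\ref{sw}).} The FA and secrecy exponents given in \cite{M17} are
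\[
\Ea=\min_Q\bigl\{D(Q)+\min\{\Rs,[H(Q)-\Rw]_+\}\bigr\},\qquad
\Es=\min\{D(Q):H(Q)\le\Rw+\Rs\}.
\]
With these values, every active $Q$ has $t=H(Q)-\Rw-r(Q)\ge0$. Lemma \ref{props}(b) and the choice $U=X$ give
\[
F_1(Q,\Rw+r(Q),r(Q))\ge F_1(Q,H(Q),H(Q)-\Rw)\ge\min_V\{d(V)+[\Rw-H(X|Y)]_+\},
\]
where the last entropy is under $Q\times V$. Hence $E_1\ge E_{\mathrm{SW}}(\Rw)$. The same argument applies if $\Es$ is replaced by any value at most $\Rs$ that satisfies (\ref{det}).

\medskip\noindent
2. {\it It is positive up to capacity.} Let $\Rw>0$ and $\Rs<C(\Rw)$. Take an optimal $U$ in (\ref{cap}), keep it with a probability slightly above $\Rs/C(\Rw)$, and erase it otherwise. The new variable has $I(U;Y)>\Rs$ and $I(U;X)<\Rw+\Rs$. Using the same test channel from $X$ to $U$, we see by continuity that $F_1(Q,\Rw+\Rs,\Rs)$ is bounded away from zero near $P_X$. Since $r(Q)\le\Rs$, Lemma \ref{props}(b) gives $E_1>0$ for all $\Ea$ and $\Es$. In contrast, (\ref{sw}) is zero for all $\Rw\le H(X|Y)$.

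\medskip\noindent
3. The rate function $\Ea-D(Q)$ was introduced in \cite{M18}. The variable--rate exponent of that paper corresponds to $\Es=0$, $L=1$ and $U=X$. This choice of $U$ is admissible in (\ref{EL}) only when $\Rw$ is large enough.

\medskip\noindent
4. The first condition in (\ref{det}) is necessary for deterministic encoders, because the imposter can guess the likeliest $\bx$. The bound in the second is the privacy amplification exponent of \cite{Hay11}. It is positive exactly when $\Rw+\Rs<H(X)$.

\medskip\noindent
{\it Proof of Theorem \ref{direct}.}
Fix a finite $L$ and small numbers $\tau\ge0$, $\eta>0$ with $\tau+\eta<\Rs$. We will take $\tau=0$ to reach $E_L$, and $\tau>0$ to reach $E_\infty$. Let
\[
N=\lceil e^{n(\Rw+\tau+\eta)}\rceil,\qquad M=\lceil e^{n(\Rs-\tau-\eta)}\rceil,\qquad \calS_n=\{0,\ldots,M-1\}.
\]
A type $Q$ is in {\it class 1} if $D(Q)<\Es$, in {\it class 2} if $\Es\le D(Q)<\Ea-\tau$, and in {\it class 3} otherwise. A type in class 1 or 2 is {\it coded} if $r(Q)\ge\tau$. All types in class 2 are coded, and so are all types in class 1 if $\tau=0$.

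\smallskip\noindent
{\it Step 1: Quantization.} For a coded type $Q$, let $K_Q=\lceil e^{n(r(Q)-\tau)}\rceil$ and
\[
N_Q=N\ \mbox{ in class 1},\qquad N_Q=\min\bigl\{N,\lceil e^{n(H(Q)+\eta)}/K_Q\rceil\bigr\}\ \mbox{ in class 2}.
\]
Let $Q^*_{UX}$ attain $F_L(Q,\Rw+r(Q),r(Q))$ if $\tau=0$, and the corresponding $F_\infty$ if $\tau>0$, with $|\calU|=|\calX|+|\calY|+1$. Round it to a joint type $Q_{UX}$ with $X$--marginal $Q$, changing each entry by at most $1/n$. By uniform continuity, $I(U;X)$, $d(V)$ and $I_V$ change by $o(1)$, uniformly in $Q$ and $V$. In particular, $N_QK_Q\ge e^{n[I(U;X)+\eta]-o(n)}$.

Draw codewords $\bu(Q,j,k)$, $1\le j\le N_Q$, $1\le k\le K_Q$, uniformly from $\calT(Q_U)$, all independently. For $\bx\in\calT(Q)$, the number of pairs $(j,k)$ with $(\bu(Q,j,k),\bx)\in\calT(Q_{UX})$ is binomial, with mean
\[
z_Q=\frac{N_QK_Q|\calT(Q_{UX})|}{|\calT(Q_U)|\,|\calT(Q)|}\ge e^{n\eta-o(n)}.
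\]
Call the codebook {\it regular} if this number is in $[z_Q/2,2z_Q]$ for all coded $Q$ and all $\bx\in\calT(Q)$. By (C1), this has probability tending to one.

The encoder picks one of these pairs $(j,k)$ uniformly at random. We call $j$ the {\it index} and $(Q,k)$ the {\it message}. For a regular codebook, the law of $(j,k,\bX)$ given $\bX\in\calT(Q)$ is pointwise within a factor of 2 of the following {\it ideal law}: the pair $(j,k)$ is uniform, and $\bX$ is uniform over the vectors that have joint type $Q_{UX}$ with $\bu(Q,j,k)$. In particular,
\begin{equation}\label{flat}
\frac1{2N_QK_Q}\le\Pr\{j,k\mid\bX\in\calT(Q)\}\le\frac2{N_QK_Q}.
\end{equation}
All uncoded types of class 1 share one further message, $*$, and receive a uniformly random index $j\in\{1,\ldots,N\}$.

\smallskip\noindent
{\it Step 2: Key and helper message.} In class 3, let $W=3$ and $S=0$. In class 2, let $W=(2,j)$ and $S=k\bmod M$.

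Class 1 is empty if $\Es=0$. Otherwise its probability tends to one, so by (\ref{flat}),
\begin{equation}\label{index}
1/(4N)\le\Pr\{\mbox{class 1, index }j\}\le2/N
\end{equation}
for large $n$. Coded types of this class have $D(Q)+r(Q)\ge\Rs$, and uncoded ones have $D(Q)>\Rs-\tau$. Hence, given class 1 and $j$, every message has probability at most $e^{-n(\Rs-\tau)+o(n)}\le1/(2M)$.

For each $j$, partition $[0,1)$ into half--open intervals whose lengths are these conditional probabilities. The encoder draws $Z$ uniformly from the interval of its message, writes
\[
\lfloor2MZ\rfloor=2S+b,\qquad b\in\{0,1\},
\]
and publishes $W=(1,j,b)$. Given class 1 and $j$, the variable $Z$ is uniform on $[0,1)$. Thus $S$ is exactly uniform given $W$. On an interval of length at most $1/(2M)$, the integer $\lfloor2MZ\rfloor$ takes at most two values, and they have different parities. So in every class, $W$ and the message determine $S$. Note that $|\calW_n|\le3N+1$.

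\smallskip\noindent
{\it Step 3: Leakage and FA probability.} Class 1 contributes nothing to $\Delta$. Therefore
\[
\Delta\le\Pr\{\mbox{class 2 or 3}\}\ln M\le e^{-n\Es+o(n)},
\]
and $\Delta=0$ if $\Es=\infty$. The contribution to $\PFA$ is at most $1/M$ from class 1 and at most $e^{-n(\Ea-\tau)+o(n)}$ from class 3. By (\ref{flat}), class 2 contributes at most
\begin{equation}\label{fa2}
\sum_QN_Q\cdot\frac{2e^{-nD(Q)}}{N_QK_Q}\Bigl(\frac{K_Q}M+1\Bigr)\le2\sum_Q\Bigl(\frac1M+e^{-n(\Ea-\tau)}\Bigr).
\end{equation}
Since $\Ea\le\Rs$, we get $\PFA\le e^{-n(\Ea-\tau-\eta)+o(n)}$.

\smallskip\noindent
{\it Step 4: FR probability.} Class 3 causes no errors. In the other classes, the decoder considers all messages $(Q',k')$ of the announced class with $N_{Q'}\ge j$, and gives each the score
\[
\hat I(\bu(Q',j,k');\by)-\tfrac1n\ln K_{Q'}.
\]
It lists the keys of the $L$ best messages, omitting any that is inconsistent with $b$. If $\tau>0$, it also lists the key of $*$, so uncoded types cause no errors.

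Consider the ideal law, averaged over the codebook. The competing codewords are independent of each other and of the true codeword, $\bX$ and $\bY$. For every $\by$ and real $t$, a random codeword has $\hat I(\bu;\by)\ge t$ with probability at most $e^{-nt+o(n)}$. If the true score is $\sigma$, the expected number of competitors that score at least $\sigma$ is therefore at most $e^{-n\sigma+o(n)}$. A union bound over $L$--tuples shows that there are $L$ or more of them with probability at most $e^{-nL[\sigma]_++o(n)}$.

Summing over the conditional type $V$ of $\bY$ given the true codeword and $\bX$, we bound the error probability for type $Q$ by
\[
\exp\{-ne_L(Q^*_{UX},r(Q)-\tau)+o(n)\}.
\]
Weight this by $\Pr\{\bX\in\calT(Q)\}$ and sum over $Q$. By Markov's inequality, some regular codebook has an ideal error probability at most twice the resulting bound. Its true error probability is larger by at most another factor of 2.

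For $\tau=0$, this gives the exponent $E_L$. For $\tau>0$, treating $I_V<r(Q)$ and $I_V\ge r(Q)$ separately gives
\[
e_L(Q^*_{UX},r(Q)-\tau)\ge\min\{e_\infty(Q^*_{UX},r(Q)),\,L\tau\}.
\]
So lists of size $L+1$ give the exponent $\min\{E_\infty,L\tau\}$. Choosing $\tau$ and $\eta$ small relative to $\epsilon$, and in the second case $L$ large, proves the first assertion.

\smallskip\noindent
{\it Step 5: Deterministic encoders.} Assume (\ref{det}). Make the encoder's random choices once and for all, independently for each $\bx$, and keep the decoder. Denote the resulting law by $P'$ and the previous one by $P$, so that $\mathbb{E}P'=P$. The expected FR probability is unchanged.

In class 2, the first condition in (\ref{det}) gives $r(Q)\le H(Q)$, and so $N_QK_Q\le3e^{n(H(Q)+\eta)}$. Each $\bx\in\calT(Q)$ has probability $e^{-n[D(Q)+H(Q)]}$. Thus (C2) applies to $P'(Q,j,k)$ with $t=3e^{n(\eta-D(Q))}/(N_QK_Q)$. With probability tending to one, the bound (\ref{fa2}) grows by a factor of at most $2n^2e^{n\eta}$.

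In class 1, the second condition in (\ref{det}) gives
\begin{equation}\label{small}
D(Q)+H(Q)>\Rw+\Rs,\qquad 2D(Q)+H(Q)-\Rw-\Rs\ge\Es.
\end{equation}
By (\ref{index}), $1/(8NM)\le P(w,s)\le1/(NM)$ in this class. Also $NM\le4e^{n(\Rw+\Rs)}$. Thus (C2) applies to $P'(w,s)$ with $t=4/(NM)$. With probability tending to one, class 1 then contributes at most $8n^2/M$ to $\PFA$.

The laws $P$ and $P'$ give class 1 the same mass, and $P(s|w)=1/M$ there. So the contribution of this class to $\Delta$ is at most
\[
\sum_{w,s}P'(w,s)\ln\frac{P'(w,s)}{P(w,s)}\le\sum_{w,s}\frac{[P'(w,s)-P(w,s)]^2}{P(w,s)},
\]
with sums over class 1. The expectation of the right side is at most $8NM\sum_{\bx\ \mathrm{in\ class\ 1}}P(\bx)^2$, which is at most $e^{-n\Es+o(n)}$ by (\ref{small}). By Markov's inequality, some realization satisfies the FA bounds while this quantity and $\PFR$ are at most three times their means. $\Box$

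\subsection*{B. Converse Bound}

\begin{theorem}\label{converse}
For every source and all $\Rw$, $\Rs$, $\Ea$, $\Es$ as in Section III,
\[
E_\infty^*=E_\infty,\qquad\mbox{and}\qquad E_L\le E_L^*\le E_\infty\ \mbox{ for finite }L.
\]
The upper bound remains valid if lists of size $e^{n\epsilon}$ are allowed in (\ref{req}).
\end{theorem}

Two features of this result deserve comment.

\medskip\noindent
1. The usual change of measure fixes a channel from $X$ to $Y$ and then invokes the capacity (\ref{cap}) of the modified source. This lets $U$ depend on the channel. In (\ref{F}) the order is reversed, and $V$ may depend on $u$. This is what makes the converse meet Theorem \ref{direct}.

\medskip\noindent
2. Since $F_\infty(Q,R,0)=\infty$, every $\Es\ge\Rs$ gives the same value of $E_\infty$ as the pair $\Ea=\Rs$, $\Es=0$. Thus, with lists, a key that is exactly uniform and exactly independent of $W$ costs no more than the largest possible FA exponent does.

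\medskip
The proof rests on a lemma about a single input distribution. For $\calB\subseteq\calY^n$, let $\nu(\calB)=\sum_{\by\in\calB}e^{-n\hat H(\by)}$. Note that $\nu(\calY^n)\le(n+1)^{|\calY|}$.

\begin{lemma}\label{image}
Let $Q_n\to Q$ be types, let $\mu_n$ be a distribution on $\calT(Q_n)$, and let $\calB_n\subseteq\calY^n$. Suppose that $R\ge0$ and
\[
\max_{\bx}\mu_n(\bx)\le e^{-n[H(Q)-R]+o(n)},\qquad \nu(\calB_n)\le e^{-nr+o(n)}.
\]
If $\bX\sim\mu_n$ is sent through the channel $P_{Y|X}$, then
\[
\limsup_{n\to\infty}-\tfrac1n\ln\Pr\{\bY\notin\calB_n\}\le F_\infty(Q,R,r).
\]
\end{lemma}

\noindent
{\it Proof.} Fix a positive integer $m$ and put $\delta=|\calX|/m$. Define $\bu(\bx)=(u_1,\ldots,u_n)$ by letting $u_i$ be the integer vector
\[
u_i(a)=\lceil m\,\mu_n(X_i=a\mid x_1,\ldots,x_{i-1})\rceil,\qquad a\in\calX,
\]
with an arbitrary conditional distribution after prefixes of probability zero. These vectors lie in a finite alphabet $\calU$ that does not depend on $n$. Each $u_i(\cdot)/(m+|\calX|)$ has total mass at most one. Since the empirical conditional distribution maximizes likelihood,
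\begin{equation}\label{dom}
\mu_n(\bx)\le(1+\delta)^n\prod_{i=1}^n\frac{u_i(x_i)}{m+|\calX|}\le e^{-n[\hat H(\bx|\bu(\bx))-\delta]}.
\end{equation}

Next, $u_i$ depends only on $x_1,\ldots,x_{i-1}$. Hence, for a fixed $\by$ and a joint type $Q_{UXY}$, the product $\prod_iQ_{X|UY}(x_i|u_i,y_i)$ is a probability distribution over $\bx$. It equals $e^{-nH(X|U,Y)}$ whenever $(\bu(\bx),\bx,\by)$ has type $Q_{UXY}$. Therefore
\begin{equation}\label{count}
|\{\bx:(\bu(\bx),\bx,\by)\in\calT(Q_{UXY})\}|\le e^{nH(X|U,Y)}.
\end{equation}
Likewise, at most $e^{nH(X|U)}$ vectors $\bx$ have $(\bu(\bx),\bx)\in\calT(Q_{UX})$.

There are polynomially many joint types. So for one of them, $Q^{(n)}_{UX}$, the set
\[
\calA_n=\{\bx:(\bu(\bx),\bx)\in\calT(Q^{(n)}_{UX})\}
\]
has $\mu_n(\calA_n)\ge e^{-o(n)}$. Pass to a subsequence that realizes the limit superior and along which $Q^{(n)}_{UX}\to Q_{UX}$. Then $Q_X=Q$, and
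\[
e^{-o(n)}\le|\calA_n|\max_{\bx}\mu_n(\bx)\le e^{n[H(X|U)-H(Q)+R]+o(n)}.
\]
Thus $I(U;X)\le R$.

Take any $V$ with $I_V<r-\delta$, and approximate it by conditional types $V_n$ that vanish wherever $V$ does. Entropies below are under $Q_{UX}\times V$. For $\bx\in\calA_n$, let $\calT_{\bx}$ be the set of all $\by$ of conditional type $V_n$ given $(\bu(\bx),\bx)$. It has $e^{nH(Y|U,X)+o(n)}$ members. They are equally likely given $\bx$, and their total conditional probability is $e^{-nd(V)+o(n)}$.

All the sets $\calT_{\bx}$ lie in one type class of $\calY^n$, which contains at most $e^{n[H(Y)-r]+o(n)}$ members of $\calB_n$. Summing first over these members, and using (\ref{count}) and (\ref{dom}), we obtain
\begin{align*}
\sum_{\bx\in\calA_n}\mu_n(\bx)\frac{|\calT_{\bx}\cap\calB_n|}{|\calT_{\bx}|}
&\le e^{n[H(Y)-r+H(X|U,Y)-H(X|U)+\delta-H(Y|U,X)]+o(n)}\\
&=e^{n[I_V-r+\delta]+o(n)}.
\end{align*}
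This is exponentially small, so it is eventually below $\mu_n(\calA_n)/2$. Consequently,
\[
\Pr\{\bY\notin\calB_n\}\ge\tfrac12\mu_n(\calA_n)e^{-nd(V)-o(n)}.
\]
Taking the infimum over $V$ bounds the limit superior by $e_\infty(Q_{UX},r-\delta)\le F_\infty(Q,R,r-\delta)$. Let $m\to\infty$ and use Lemma \ref{props}(a). $\Box$

\medskip\noindent
{\it Proof of Theorem \ref{converse}.}
By Theorem \ref{direct}, only the upper bound is needed. Suppose that (\ref{req}) can be met for every $\epsilon>0$ and all large $n$, with $L\le e^{n\epsilon}$. Fix an active $Q$ and let $r=r(Q)$. We must show that
\begin{equation}\label{goal}
E\le D(Q)+F_\infty(Q,\Rw+r,r).
\end{equation}
We may assume $r>0$, since otherwise the right side is infinite. Take types $Q_n\to Q$. Let $p_n=\Pr\{\bX\in\calT(Q_n)\}=e^{-nD(Q)+o(n)}$, and let $\tilde P$ denote probability conditioned on this event. Let $\epsilon<r/2$ and $\theta=e^{-n(r-2\epsilon)}$. Call a pair $(w,s)$ {\it heavy} if $\tilde P(s|w)>\theta$.

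\smallskip\noindent
{\it Step 1: For small $\epsilon$ and large $n$, heavy pairs have $\tilde P$--probability at most $1/8$.}
If $D(Q)\ge\Es$, then $r=\Ea-D(Q)$. The $\tilde P$--mean of $\tilde P(S|W)$ is at most $\sum_w\max_s\tilde P(w,s)\le\PFA/p_n$. So heavy pairs have probability at most $\PFA/(p_n\theta)\le e^{-n\epsilon+o(n)}$.

If $D(Q)<\Es$, then $r=\Rs-D(Q)$, and we take $\epsilon<\Es-D(Q)$. With $\lambda=|\calS_n|P(s|w)$, we have
\[
\Delta=\sum_{w,s}\frac{P(w)}{|\calS_n|}(\lambda\ln\lambda-\lambda+1).
\]
The bracket is nonnegative, and it exceeds $\lambda$ when $\lambda>e^2$. Hence $\tilde P\{\lambda>e^2\}\le\Delta/p_n\to0$. Also $\tilde P\{P(W)>16\tilde P(W)\}\le1/16$. Outside these two events, and for large $n$,
\[
\tilde P(s|w)\le\frac{P(w,s)}{p_n\tilde P(w)}\le\frac{16e^2}{p_n|\calS_n|}\le\theta.
\]

\smallskip\noindent
{\it Step 2: Merging keys.} There is a helper message $w$ with
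\[
\tilde P(w)\ge\frac1{4|\calW_n|},\qquad \tilde P\{\mbox{heavy}\mid w\}\le\frac12,\qquad \tilde P\{\mbox{reject}\mid w\}\le\frac{4\PFR}{p_n},
\]
because each condition fails with $\tilde P$--probability at most $1/4$. Collect the keys that are not heavy for this $w$, greedily, into disjoint groups $\calG_1,\ldots,\calG_J$ with $\theta\le\tilde P(\calG_i|w)\le2\theta$. The leftover mass is below $\theta\le1/4$, so $J\ge1/(8\theta)$.

Let $\mu^{(i)}$ be the $\tilde P$--law of $\bX$ given $W=w$ and $S\in\calG_i$. Since $\bX$ is uniform on $\calT(Q_n)$ under $\tilde P$,
\[
\max_{\bx}\mu^{(i)}(\bx)\le\frac{4|\calW_n|}{\theta|\calT(Q_n)|}\le e^{-n[H(Q)-\Rw-r]+o(n)}.
\]
Let $\calB^{(i)}=\{\by:\calL(\by,w)\cap\calG_i\ne\emptyset\}$, and let $\pi_i$ be the probability that the input law $\mu^{(i)}$ produces an output outside $\calB^{(i)}$. Such an output causes a rejection, and each $\by$ lies in at most $L$ of the sets $\calB^{(i)}$. Therefore
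\begin{equation}\label{avg}
\frac1J\sum_i\pi_i\le\frac{4\PFR}{p_n\theta J}\le\frac{32\PFR}{p_n},\qquad
\frac1J\sum_i\nu(\calB^{(i)})\le8L\theta\,\nu(\calY^n)\le e^{-n(r-3\epsilon)+o(n)}.
\end{equation}

\smallskip\noindent
{\it Step 3: One group.} For some $i$, both $\pi_i$ and $\nu(\calB^{(i)})$ are at most three times their averages. Lemma \ref{image}, applied to these $\mu^{(i)}$ and $\calB^{(i)}$, gives
\[
E-\epsilon-D(Q)\le F_\infty(Q,\Rw+r,r-3\epsilon).
\]
Letting $\epsilon\to0$ and using Lemma \ref{props}(a) proves (\ref{goal}). $\Box$

\subsection*{C. Tightness for a Single Estimate}

By Theorem \ref{converse}, $E_1^*$ is known whenever $E_1=E_\infty$. The next result shows that this occurs for every source of full support with dependent components.

\begin{theorem}\label{tight}
Suppose that $\beta=\min_{x,y}P_{Y|X}(y|x)>0$, and let $\lambda=\min\{1,\beta\Ea/8\}$. If $E_1<\min\{\Ea/2,\lambda^2\}$, then $E_1^*=E_1=E_\infty$.
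\end{theorem}

To see that the hypothesis can be met, let $\Rw>0$, $C=C(\Rw)>0$ and $\Rs=\Ea=R$. By (\ref{cap}), every $U$ with $U-X-Y$ and $I(U;X)\le\Rw+C$ has $I(U;Y)\le C$. Thus $F_1(P_X,\Rw+C,C)=0$, and Lemma \ref{props}(a) shows that $E_1\to0$ as $R\uparrow C$. Hence there is an $R_0<C$ such that $E_1^*=E_1>0$ for all $R\in(R_0,C)$ and all $\Es$. The constant in the theorem is crude. Section V finds the exact range in which $E_1=E_\infty$ for the binary symmetric source.

\medskip\noindent
{\it Proof of Theorem \ref{tight}.}
It suffices to show that $F_\infty=F_1$ at every active $Q$ whose term in (\ref{EL}), for $L=1$, is below $\min\{\Ea/2,\lambda^2\}$. For such a $Q$, we have $r=r(Q)\ge\Ea-D(Q)>\Ea/2\ge4\lambda/\beta$. Fix an admissible $Q_{UX}$ and let $V$ attain $e_1(Q_{UX},r)$, so that $d(V)<\lambda^2$. Let $V_t=(1-t)V+tV^\circ$, where $V^\circ$ has uniform output for every input. By convexity, $I_{V_t}\le(1-t)I_V$.

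Suppose that $I_V>r$. Then $V$ is a local, and hence global, minimizer of the convex function $d(V)+I_V$. It follows that $d(V_\lambda)\ge\lambda I_V>4\lambda^2/\beta$.

On the other hand, consider the norm $\|f\|^2=\sum_{u,x,y}Q_{UX}(u,x)f(y|u,x)^2/P_{Y|X}(y|x)$. Pinsker's inequality gives $\|V-P_{Y|X}\|^2\le d(V)/\beta$, and clearly $\|V^\circ-P_{Y|X}\|^2\le1/\beta$. Since divergence is at most the $\chi^2$ distance,
\[
d(V_\lambda)\le\|V_\lambda-P_{Y|X}\|^2\le\bigl(\sqrt{d(V)}+\lambda\bigr)^2/\beta<4\lambda^2/\beta.
\]
This contradiction shows that $I_V\le r$. Then $I_{V_t}<r$ for $t>0$, and letting $t\downarrow0$ gives $e_\infty(Q_{UX},r)\le d(V)=e_1(Q_{UX},r)$. $\Box$

\section*{V. The Binary Symmetric Source}

In this section, $X$ is a uniform bit and $P_{Y|X}$ is a BSC with crossover probability $p\in(0,1/2)$. We take $\Rs=\Ea=R\in(0,\ln2)$ and $\Es\le R$. Let $h$ denote binary entropy and $D(a\|p)$ binary divergence. Define $\alpha,\delta\in[0,1/2]$ by
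\[
h(\alpha)=[\ln2-\Rw-R]_+,\qquad h(\delta)=\ln2-R,
\]
and let
\begin{equation}\label{G}
G_\alpha(q)=\min\{(1-\alpha)D(a\|p)+\alpha D(b\|p):\ (1-\alpha)a+\alpha(1-b)=q\}.
\end{equation}
This function is convex in $q$ and vanishes at $q_0=\alpha(1-p)+(1-\alpha)p$. Put $\kappa=1-2p$, $\xi=1-2\alpha$ and $\zeta=1-2\delta$.

Let $E_{\mathrm{BSC}}(R)$ be the reliability function of the channel. Precisely, it is the supremum of all $E$ such that, for every $\epsilon>0$ and all large $n$, some code with at least $e^{n(R-\epsilon)}$ codewords has average error probability at most $e^{-n(E-\epsilon)}$.

\begin{theorem}\label{binary}
(a) For every $L\in\{1,2,\ldots,\infty\}$,
\begin{equation}\label{closed}
E_L=\inf_{0\le q\le1}\bigl\{G_\alpha(q)+\ell_L(\ln2-h(q)-R)\bigr\}.
\end{equation}
(b) If $\delta\le q_0$, then $E_\infty=0$. If $\delta>q_0$, then $E_\infty=G_\alpha(\delta)>0$, and $E_1=E_\infty$ if and only if
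\begin{equation}\label{crit}
\kappa\xi(1-\zeta^2)\le\zeta(2-\kappa^2-\kappa^2\zeta^2).
\end{equation}
(c) If $\Rw\ge\ln2$, then $E_1^*=E_{\mathrm{BSC}}(R)$.
\end{theorem}

\noindent
1. As an example, let $p=0.1$ and let $\Rw$ be $0.2$ bit. This is below $H(X|Y)\approx0.469$ bit, so (\ref{sw}) is zero. Numerically, $\delta>q_0$ for $R$ below about $0.306$ bit, and (\ref{crit}) holds for $R$ above about $0.082$ bit. Between these rates, the optimal single--estimate exponent is exactly $G_\alpha(\delta)$.

\medskip\noindent
2. Part (c) shows that lists cannot be dropped from the equality in Theorem \ref{converse}. Let $\Rw\ge\ln2$ and $z=2\sqrt{p(1-p)}$. As $R\to0$, (\ref{closed}) gives $E_1\to-\ln\frac{1+z}2$ and $E_\infty\to-\ln z$. It is known that $E_{\mathrm{BSC}}(R)\to-\frac12\ln z$ \cite{Gal65}, \cite{SGB67}. Hence $E_1<E_1^*<E_\infty$ for small $R$. A formula for $E_1^*$ at all parameters would determine the BSC reliability function at all rates.

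\medskip
The proof uses the following fact. Its concavity statement is equivalent to a theorem of Yu \cite[Theorem 3]{Yu21}; a short direct proof is in the Appendix.

\begin{lemma}\label{concave}
For $\rho\ge0$ and $\alpha\in[0,1/2]$, let $\psi_\rho(\alpha)=\min_q\{G_\alpha(q)+\rho[\ln2-h(q)]\}$. Then $\psi_\rho$ is a nondecreasing concave function of $\ln2-h(\alpha)$.
\end{lemma}

We also need a dual form of $e_L$, valid for any source. Let $\Gamma_\rho(Q_{UX})=\min_V\{d(V)+\rho I_V\}$. The minimax theorem gives, for finite $L$ and for every $\eta>0$,
\begin{equation}\label{dual}
\begin{gathered}
e_L(Q_{UX},r)=\max_{0\le\rho\le L}\{\Gamma_\rho(Q_{UX})-\rho r\},\\
e_\infty(Q_{UX},r+\eta)\le\sup_{\rho\ge0}\{\Gamma_\rho(Q_{UX})-\rho r\}\le e_\infty(Q_{UX},r).
\end{gathered}
\end{equation}
The second line holds because its middle term equals $\inf\{d(V):I_V\le r\}$.

\medskip\noindent
{\it Proof of Theorem \ref{binary}.}
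(a) Here $D(Q)=\ln2-H(Q)$, and $r(Q)=R-D(Q)$ for every active $Q$. For the lower bound, let $U$ be obtained from $X\sim Q$ through a BSC with crossover probability $\alpha$. Put $t=H(U)-H(Q)\ge0$. Then
\[
r(Q)+t=R-\ln2+H(U),\qquad I(U;X)=H(U)-h(\alpha)\le\Rw+r(Q)+t.
\]
Given $V$, let $a=\Pr\{Y\ne X|X=U\}$, $b=\Pr\{Y\ne X|X\ne U\}$ and $q=\Pr\{Y\ne U\}$. These satisfy the constraint in (\ref{G}), so $d(V)\ge G_\alpha(q)$ by convexity. Moreover,
\[
I_V-r(Q)-t=\ln2-H(U|Y)-R\ge\ln2-h(q)-R.
\]
By Lemma \ref{props}(b), every term in (\ref{EL}) is at least the right side of (\ref{closed}).

For the upper bound, take $Q=P_X$. Every admissible $Q_{UX}$ has $H(X|U)\ge h(\alpha)$. Let $\alpha_u=\min_xQ_{X|U}(x|u)$. Using $I_V\le\ln2-H(Y|U)$, minimizing separately for each $u$, and applying Lemma \ref{concave}, we get
\[
\Gamma_\rho(Q_{UX})\le\sum_uQ_U(u)\psi_\rho(\alpha_u)\le\psi_\rho(\alpha)\le G_\alpha(q)+\rho[\ln2-h(q)]
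\]
for every $q$. Now apply (\ref{dual}), with $r=R$ for finite $L$, and with $r=R-\eta$ and $\eta\downarrow0$ for $L=\infty$.

(b) The values of $E_\infty$ follow from (a). Let $\omega=\artanh\kappa$. For $q_0<q\le1/2$, the Lagrange conditions for (\ref{G}) read
\begin{equation}\label{tilt}
1-2a=\tanh(\omega-\theta),\qquad 1-2b=\tanh(\omega+\theta),\qquad G_\alpha'(q)=2\theta>0.
\end{equation}
The constraint then becomes
\begin{equation}\label{AB}
\xi=(1-2q)A(\theta)+B(\theta),
\end{equation}
where
\[
A(\theta)=\frac{1+(1-\kappa^2)\sinh^2\theta}\kappa,\qquad
B(\theta)=\frac{(1-\kappa^2)\sinh\theta\cosh\theta}\kappa.
\]
For $L=1$, the objective in (\ref{closed}) is convex, and it increases to the right of $\delta$. It is therefore minimized at $\delta$ if and only if its left derivative there, $2\theta-2\artanh\zeta$, is nonpositive. Since $A$ and $B$ increase, this is equivalent to $\xi\le\zeta A(\artanh\zeta)+B(\artanh\zeta)$, which is (\ref{crit}).

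(c) Given a channel code, keep its best $\lceil e^{n(R-\epsilon)}\rceil$ codewords $\boldsymbol{c}(s)$. As in fuzzy commitment \cite{JW99}, draw $S$ uniformly and publish $W=\bX\oplus\boldsymbol{c}(S)$. Then $\Delta=0$ and $\PFA=1/|\calS_n|$, and $\bY\oplus W$ is the BSC output for the input $\boldsymbol{c}(S)$. Hence $E_1^*\ge E_{\mathrm{BSC}}(R)$.

Conversely, apply Steps 1 and 2 of the proof of Theorem \ref{converse} with $Q=P_X$ and $L=1$. The sets $\calB^{(i)}$ are disjoint, $J\ge e^{n(R-2\epsilon)}/8$, and $p_n=e^{-o(n)}$. For each $i$, choose an input whose output misses $\calB^{(i)}$ with probability at most $\pi_i$. By (\ref{avg}), these $J$ inputs form a channel code with average error probability at most $e^{o(n)}\PFR$. $\Box$

\section*{VI. Unrestricted Acceptance Rules}

The system knows $S$ at authentication, so it need not estimate the key at all. In the most general system, it accepts if $\bY$ lies in a set $\calB(W,S)\subseteq\calY^n$, and the imposter submits the best signal given $W$. The error probabilities in (\ref{merit}) become
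\[
\PFR=\Pr\{\bY\notin\calB(W,S)\},\qquad
\PFA=\sum_w\max_{\by}\Pr\{W=w,\ \by\in\calB(w,S)\}.
\]
Let $E^{**}$ be the supremum of all $E$ for which such systems can satisfy (\ref{req}) for every $\epsilon>0$ and all large $n$.

\begin{theorem}\label{general}
For every source and all $\Rw$, $\Rs$, $\Ea$, $\Es$ as in Section III,
\[
E^{**}=\inf_{Q:\,D(Q)<\Ea}\bigl\{D(Q)+F_\infty\bigl(Q,\Rw+\Rs,\Ea-D(Q)\bigr)\bigr\}.
\]
\end{theorem}

Compared with (\ref{EL}), the entire rate $\Rw+\Rs$ is now available for describing $\bX$. The exponent does not depend on $\Es$, so perfect secrecy has no cost in this model.

\medskip\noindent
{\it Proof of Theorem \ref{general}.}
For the converse, fix $Q$ with $r=\Ea-D(Q)>0$, and define $Q_n$, $p_n$ and $\tilde P$ as before. We have
\[
\mathbb{E}\,\nu(\calB(W,S))=\sum_{\by}\nu(\{\by\})\Pr\{\by\in\calB(W,S)\}\le\nu(\calY^n)\PFA.
\]
By Markov's inequality, some pair $(w,s)$ satisfies
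\[
\tilde P(w,s)\ge\frac1{4|\calW_n||\calS_n|},\qquad
\nu(\calB(w,s))\le\frac{4\nu(\calY^n)\PFA}{p_n},\qquad
\tilde P\{\mbox{reject}\mid w,s\}\le\frac{4\PFR}{p_n}.
\]
Apply Lemma \ref{image} to the $\tilde P$--law of $\bX$ given $(w,s)$ and to $\calB(w,s)$. This gives
\[
E-\epsilon-D(Q)\le F_\infty(Q,\Rw+\Rs+\epsilon,r-\epsilon).
\]
Let $\epsilon\to0$ and use Lemma \ref{props}(a).

For the direct part, let $K=|\calS_n|=\lfloor e^{n\Rs}\rfloor$ and $N=\lceil e^{n(\Rw+2\eta)}\rceil$. The helper message reveals the type $Q$ of $\bX$. If $D(Q)\ge\Ea$, the key is drawn uniformly and every $\by$ is accepted. These types contribute at most $e^{-n\Ea+o(n)}$ to $\PFA$.

Otherwise, put $r=\Ea-D(Q)$. Carry out Step 1 of the proof of Theorem \ref{direct} with $N_Q=N$, $K_Q=K$, and a maximizer $Q^*_{UX}$ of $F_\infty(Q,\Rw+\Rs,r)$. Publish $W=(Q,j)$. By (\ref{flat}), $P(k|Q,j)\le4/K$. Partition $[0,1)$ into half--open intervals of these lengths, draw $Z$ uniformly from the interval of $k$, and set $S=\lfloor KZ\rfloor$. Then $\Delta=0$, and each $k$ can lead to at most five keys. Accept $\by$ if
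\begin{equation}\label{test}
\hat I(\bu(Q,j,k');\by)\ge r-\eta
\end{equation}
for some $k'$ that can lead to $S$.

A rejection requires the true codeword to fail (\ref{test}). For large $n$, the conditional type $V$ of $\bY$ then has $I_V<r$ under $Q^*_{UX}$. So, given $Q$, the FR probability is at most $\exp\{-nF_\infty(Q,\Rw+\Rs,r)+o(n)\}$.

For fixed $(Q,j,\by)$, the number of $k'$ that satisfy (\ref{test}) is binomial under the random choice of the codebook. For large $n$, its mean is at most $t=Ke^{-n(r-2\eta)}$, and $t\ge1$ because $r\le\Rs$. By (C2), there is a regular codebook for which this number is at most $n^2t$ for all $(Q,j,\by)$. Given $W=(Q,j)$, the imposter then succeeds with probability at most $5n^2e^{-n(r-2\eta)}$. Summing over types gives $\PFA\le e^{-n(\Ea-2\eta)+o(n)}$, and $\eta>0$ is arbitrary. $\Box$

\section*{Appendix}

{\it Proof of Lemma \ref{props}.}
(a) Let $\bar F_L$ be the supremum (\ref{F}) restricted to $|\calU|=|\calX|+|\calY|+1$. For fixed $V$, the function $d(V)+\ell_L(I_V-r)$ is upper semicontinuous in $(Q_{UX},r)$. So is its infimum, $e_L$. The constraints in (\ref{F}) are closed and the simplex is compact. Hence $\bar F_L$ is attained and upper semicontinuous.

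We claim that for every $\rho\ge0$ and every $Q_{UX}$, there is a distribution on the restricted alphabet with the same $Q_X$, $I(U;X)$ and $\Gamma_\rho$. By (\ref{dual}), the claim gives $F_L=\bar F_L$ for finite $L$. It also gives $F_\infty(Q,R,r)\le\bar F_\infty(Q,R,r-\eta)$, and letting $\eta\downarrow0$ yields $F_\infty=\bar F_\infty$.

To prove the claim, we preserve the optimality of a minimizer, an idea used for cardinality bounds in \cite{KW12}. Discard letters $u$ of probability zero. Let $V^*$ attain $\Gamma_\rho$. Write $q_V$ for the law of $Y$ under $V$, $q_{V,u}$ for its law given $U=u$, and $q^*=q_{V^*}$.

We have $V^*(y|u,x)>0$ whenever $Q_{UX}(u,x)P_{Y|X}(y|x)>0$. Otherwise, along the segment from $V^*$ to $P_{Y|X}$, the initial derivative of $d(V)$ would be $-\infty$, while that of the convex function $I_V$ is bounded above. Thus $q^*$ is positive on every output that can occur under $Q_X$. Define
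\[
g_u(V)=\sum_xQ_{X|U}(x|u)D\bigl(V(\cdot|u,x)\|P_{Y|X}(\cdot|x)\bigr)+\rho D(q_{V,u}\|q^*),
\]
so that
\[
\Phi(V):=d(V)+\rho I_V=\sum_uQ_U(u)g_u(V)-\rho D(q_V\|q^*).
\]
The last term is nonpositive and vanishes at $V^*$. So $V^*$ minimizes $\sum_uQ_U(u)g_u$. Since $g_u$ depends only on $V(\cdot|u,\cdot)$, the channel $V^*$ minimizes every $g_u$.

By Carath\'eodory's theorem, there are weights $Q_U'$ on at most $|\calX|+|\calY|+1$ letters that preserve the averages of $Q_{X|U=u}$, $q_{V^*,u}$, $H(X|U=u)$ and $g_u(V^*)$. Use primes for quantities under these weights. Then $\Phi'(V^*)=\Phi(V^*)$, and every $V$ satisfies
\[
\Phi'(V)\ge\Phi'(V^*)-\rho D(q_V'\|q^*).
\]
Apply this to $V_t=(1-t)V^*+tV$. By convexity and the positivity of $q^*$,
\[
t[\Phi'(V)-\Phi'(V^*)]\ge\Phi'(V_t)-\Phi'(V^*)\ge-O(t^2).
\]
Letting $t\downarrow0$ shows that $V^*$ minimizes $\Phi'$, which proves the claim.

(b) Let $t>0$, $I(U;X)\le R+t$ and $\lambda=R/(R+t)$. Let $U'$ equal $U$ with probability $\lambda$ and an erasure symbol otherwise, independently of $(U,X)$. Then $I(U';X)\le R$. Given a channel $V'$ for $U'$, define
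\[
V(\cdot|u,x)=\lambda V'(\cdot|u,x)+(1-\lambda)P_{Y|X}(\cdot|x).
\]
By convexity, $d(V)\le d(V')$, where the right side is evaluated under $Q_{U'X}$. By convexity and data processing,
\[
I_V\le\lambda I(U';Y\mid\mbox{no erasure})+(1-\lambda)I(U;X)\le I_{V'}+t.
\]
Hence $e_L(Q_{UX},r+t)\le e_L(Q_{U'X},r)\le F_L(Q,R,r)$. $\Box$

\medskip\noindent
{\it Proof of Lemma \ref{concave}.}
We have $\psi_0=0$, so let $\rho>0$. By continuity, it suffices to treat $0<\alpha<1/2$. The minimization over $(a,b)$ that defines $\psi_\rho$ is convex. Its stationary point is given by (\ref{tilt}) and (\ref{AB}), with $1-2q=v:=\tanh(\theta/\rho)$. Thus
\[
\xi=1-2\alpha=vA(\theta)+B(\theta),
\]
which increases strictly from $0$ to $\infty$ with $\theta$. By the envelope theorem,
\[
\frac{d\psi_\rho}{d\alpha}=D(b\|p)-D(a\|p)-2\theta(1-a-b)=\ln\frac{\cosh(\omega-\theta)}{\cosh(\omega+\theta)}=-2\artanh(\kappa\tanh\theta).
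\]
With $s=\ln2-h(\alpha)$ we have $ds/d\alpha=-2\artanh\xi$, and so
\[
\frac{d\psi_\rho}{ds}=\frac{\artanh(\kappa\tanh\theta)/\theta}{(\artanh\xi)/\theta}>0.
\]
The function $\artanh(\kappa\tanh\theta)$ vanishes at zero and has the decreasing derivative $1/A(\theta)$. Hence the numerator is nonincreasing in $\theta$.

It remains to show that the denominator is nondecreasing. This is equivalent to $\theta\,d\xi/d\theta\ge f(\xi)$, where $f(x)=(1-x^2)\artanh x$. The series
\[
\frac{f(x)}x=1-\sum_{k\ge1}\frac{2x^{2k}}{4k^2-1}
\]
shows that $f(x)/x$ is decreasing and at most one. Now $\theta\,dv/d\theta=f(v)$, the function $A$ is increasing, and $B$ is convex with $B(0)=0$. Also $\xi\ge v$, because $A\ge1$. Therefore
\[
\theta\frac{d\xi}{d\theta}\ge Af(v)+B\ge(vA+B)\frac{f(\xi)}\xi=f(\xi).\qquad\Box
\]

\begin{thebibliography}{99}
\bibitem{AC93} R.~Ahlswede and I.~Csisz\'ar, ``Common randomness in information theory and cryptography, Part I: Secret sharing,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~39, 1993.
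\bibitem{AYZ97} R.~Ahlswede, E.-h.~Yang and Z.~Zhang, ``Identification via compressed data,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~43, 1997.
\bibitem{Cao26} D.~Cao, ``Second-order image characterization with distortion and secrecy,'' arXiv:2610.09472.
\bibitem{CDS} T.-H.~Chou, S.~C.~Draper and A.~M.~Sayeed, ``Key generation using external source excitation: capacity, reliability, and secrecy exponent,'' arXiv:1110.6476.
\bibitem{CTD} T.-H.~Chou, V.~Y.~F.~Tan and S.~C.~Draper, ``The sender-excited secret key agreement model: capacity, reliability and secrecy exponents,'' arXiv:1107.4148.
\bibitem{Cs80} I.~Csisz\'ar, ``Joint source-channel error exponent,'' {\it Problems of Control and Information Theory}, vol.~9, 1980.
\bibitem{CK11} I.~Csisz\'ar and J.~K\"orner, {\it Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed., Cambridge University Press, 2011.
\bibitem{CN00} I.~Csisz\'ar and P.~Narayan, ``Common randomness and secret key generation with a helper,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~46, 2000.
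\bibitem{Elias57} P.~Elias, ``List decoding for noisy channels,'' Technical Report 335, Research Laboratory of Electronics, MIT, 1957.
\bibitem{Gal65} R.~G.~Gallager, ``A simple derivation of the coding theorem and some applications,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~11, 1965.
\bibitem{Hay11} M.~Hayashi, ``Exponential decreasing rate of leaked information in universal random privacy amplification,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~57, 2011.
\bibitem{IW10} T.~Ignatenko and F.~M.~J.~Willems, ``Biometric security from an information-theoretical perspective,'' {\it Foundations and Trends in Communications and Information Theory}, vol.~7, 2010.
\bibitem{JW99} A.~Juels and M.~Wattenberg, ``A fuzzy commitment scheme,'' {\it Proc.\ ACM Conf.\ Computer and Communications Security}, 1999.
\bibitem{KL18} W.~Kang and N.~Liu, ``An upper bound on the error exponent in lossless source coding with a helper,'' {\it Proc.\ IEEE Information Theory Workshop}, 2018.
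\bibitem{KW12} B.~G.~Kelly and A.~B.~Wagner, ``Reliability in source coding with side information,'' arXiv:1109.0923.
\bibitem{KC15} K.~Kittichokechai and G.~Caire, ``Secret key-based authentication with a privacy constraint,'' arXiv:1504.01614.
\bibitem{Maurer93} U.~Maurer, ``Secret key agreement by public discussion from common information,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~39, 1993.
\bibitem{M17} N.~Merhav, ``Ensemble performance of biometric authentication systems based on secret key generation,'' arXiv:1707.09108, July 2017.
\bibitem{M18} N.~Merhav, ``False-accept/false-reject trade-offs in biometric authentication systems,'' arXiv:1805.12333.
\bibitem{SGB67} C.~E.~Shannon, R.~G.~Gallager and E.~R.~Berlekamp, ``Lower bounds to error probability for coding on discrete memoryless channels, I and II,'' {\it Information and Control}, vol.~10, 1967.
\bibitem{SCP16} E.~C.~Song, P.~Cuff and H.~V.~Poor, ``The likelihood encoder for lossy compression,'' {\it IEEE Trans.\ Inform.\ Theory}, vol.~62, 2016.
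\bibitem{WK19} N.~Weinberger and Y.~Kochman, ``On the reliability function of distributed hypothesis testing under optimal detection,'' arXiv:1801.03687.
\bibitem{WI12} F.~M.~J.~Willems and T.~Ignatenko, ``Authentication based on secret-key generation,'' {\it Proc.\ IEEE Int.\ Symp.\ Information Theory}, 2012.
\bibitem{WJ25} H.~Wu and H.~Joudeh, ``Exponential error bounds for information bottleneck source coding problems,'' arXiv:2510.08364.
\bibitem{Yu21} L.~Yu, ``The convexity and concavity of envelopes of the minimum-relative-entropy region for the DSBS,'' arXiv:2106.03654.
\end{thebibliography}

\end{document}
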